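\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\etal}{{\it et~al.}}
\newcommand{\before}{\lhd}
\newcommand{\aftereq}{\unrhd}
\newcommand{\MarkAndPick}{{\mbox{\sf MarkAndPick}}}

\title{Whac-a-Mole with Non-Decreasing Weights: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online algorithm collects weighted items, one per step, from a queue in
which items may be inserted anywhere and expire from the front.
Bienkowski~{\etal} showed that their algorithm {\MarkAndPick} has the optimal
competitive ratio $\phi\approx 1.618$ when the weights are non-decreasing in
the order of expiration. We give a short, self-contained proof of this theorem,
for the same algorithm and with no additive constant. In place of an invariant
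maintained from step to step, we cut the computation at idle steps and count the
items above a weight threshold in two ways.
\end{abstract}

\section{Introduction}

Imagine a game of whac-a-mole in which the moles retreat in order of value,
the cheapest first. The player knows who will vanish next, but not when.
Striking a valuable mole may let a cheap one escape, while striking a cheap one
may cost the player all the others.

Formally, this is a case of item collection from a \emph{dynamic queue}, a
problem introduced by Bienkowski~{\etal}~\cite{Whac}. An adversary controls a
list of weighted items. Between steps he may delete a prefix of the list and
insert items at arbitrary positions. In each step the algorithm may collect one
item of the list that it has not collected before, and it gains the weight of
that item.

The problem extends bounded-delay packet scheduling~\cite{Hajek,KLMPSS}, in
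which the algorithm knows the deadlines and not just their order. For packet
scheduling, the optimal deterministic ratio is $\phi=(1+\sqrt5)/2$. The lower
bound appears in~\cite{AMZ,ChinFung,Hajek}. The upper bound is due to
Vesel\'y~{\etal}~\cite{VCJS}, whose algorithm uses the values of the deadlines.
General dynamic queues are strictly harder: there is a lower bound of about
$1.63$ and an upper bound of about $1.9$~\cite{Queue}.

For non-decreasing weights, however, the ratio $\phi$ is attained by
Algorithm~{\MarkAndPick} \cite[Theorem~11]{Whac}. This result later became the
subject of a separate article~\cite{Incr}; our comparisons refer to the text
of~\cite{Whac}. The proof there maintains three auxiliary sets of items, tied to
the computation by a four-part invariant involving set dominance. It updates the
sets and verifies the invariant for every combination of moves of the two players.

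\smallskip
\emph{Our results.}
We prove the same theorem by a direct count. We divide the computation into
stages that end at idle steps, and consider the set $K$ of items that survive a
stage. Above any weight threshold, we bound the adversary's surplus over the
marked items in two ways. The minimum of the two bounds integrates to exactly
$w(K)/\phi$, which is what the items of $K$ can spare.

The algorithm comes from~\cite{Whac}. So do the comparison of sets by threshold
counts and the intuition that a surviving item pays for its own mark and for one
lighter item. Lemma~\ref{lem:greedy} below is a standard property of greedy
scheduling, and the assignment in the proof of~(\ref{eq:second}) adapts the usual
charging argument for the greedy algorithm~\cite{Hajek,KLMPSS}. Our contribution
is the division into stages and the pair of bounds, which make the invariant
unnecessary.

One point in the hypothesis needs care. Monotonicity must cover deleted items as
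well, as it does for packets whose weights increase with their deadlines. The
proof in~\cite{Whac} uses it in this form: it infers the position of a marked
item, which need not be active, from its weight. The wording there, however,
mentions only items that are active simultaneously. Under that weaker condition
no deterministic algorithm is $\phi$-competitive, as we check in the appendix.

\section{Preliminaries}

An instance has finitely many items. An item $a$ has weight $w_a\ge0$ and is
\emph{active}, that is, present in the queue, during a non-empty finite interval
of steps. It is \emph{pending} at a step if it is active and the algorithm has not
collected it in an earlier step. An algorithm is \emph{$\phi$-competitive} if, on
every instance, the optimal offline gain is at most $\phi$ times its gain.

We write $a\before b$ if $a$ leaves the queue before $b$, where items deleted
together leave in list order. This is a linear order on all items, it agrees with
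the list order, and the words ``earliest'', ``last'' and ``precedes'' refer to it.
If $a\before b$, $a$ is active, and $b$ has been inserted, then $b$ is active too.
The weights are \emph{non-decreasing} if $a\before b$ implies $w_a\le w_b$.
A \emph{suffix} is a set $Z$ of items such that $a\in Z$ and $a\before b$ imply
$b\in Z$. With non-decreasing weights, the items of weight at least $x$ form a
suffix.

The adversary follows an optimal solution, which we may assume to have the
\emph{Earliest-Expiration-First (EEF) Property}: if he collects $b$ at a step $t$
at which $a$ is active, and collects $a$ later, then $b\before a$. Indeed, if
$a\before b$, then $b$ is still active when he collects $a$, so he can swap the
two. Each swap decreases his sequence of items lexicographically, so the swapping
terminates.

For a set $X$ of items, $w(X)$ is its total weight and $\sharp_x(X)$ is the number
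of its items of weight at least $x$. For every $c>0$, summing over the items gives
\begin{equation}\label{eq:integral}
  \int_0^\infty \sharp_{cx}(X)\,dx \;=\; w(X)/c .
\end{equation}

\section{Upper Bound $\phi$ for Non-Decreasing Weights}

\paragraph{Algorithm~{\MarkAndPick}~\cite{Whac}:}
If nothing is pending at step $t$, the algorithm is idle. Otherwise it does the
following.
\begin{quote}
Mark the heaviest unmarked item $h_t$ inserted so far, even if it has been deleted.\\
Collect the earliest pending item $i_t$ whose weight is at least $w_{h_t}/\phi$.
\end{quote}
The way ties for $h_t$ are broken affects neither the multiset of unmarked weights
nor the items collected. We therefore take $h_t$ to be the last unmarked item
inserted so far. That $h_t$ and $i_t$ exist is part of what we prove.

\smallskip
\emph{Basic idea:}
As long as the algorithm is busy, its marks are at least as good as any set of
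items collected in the same steps. The adversary can beat the marks only by
collecting items after the algorithm has run out of work. His surplus is limited
by the number of items that survive until then. It is also limited by the number
of heavy marks, since only a heavy mark makes the algorithm pass over a pending
item.

\begin{theorem}\label{thm:main}
On dynamic queues with non-decreasing weights, {\MarkAndPick} is well defined and
$\phi$-competitive.
\end{theorem}

\subsection{Marked Items}

Let step $1$ be the first step with an active item. In the next two lemmas, we
assume that the algorithm has marked and collected an item in each of the steps
$1,\dots,t$, where $t\ge0$. Put $M_t=\{h_1,\dots,h_t\}$ and $L_t=\{i_1,\dots,i_t\}$.
A set of items \emph{fits in $t$ steps} if its items can be assigned to distinct
steps among $1,\dots,t$, with no item assigned to a step before its insertion.

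\begin{lemma}\label{lem:greedy}
If $B$ fits in $t$ steps, then $|B\cap Z|\le|M_t\cap Z|$ for every suffix $Z$.
In particular, $\sharp_x(B)\le\sharp_x(M_t)$ for all $x$.
\end{lemma}

\begin{proof}
Let $s\le t$ be the last step with $h_s\notin Z$, or $s=0$ if there is none. By the
choice of $h_s$, all items of $Z$ inserted by step $s$ are in $M_s$. At most $t-s$
items of $B$ are inserted after step $s$. Hence
$|B\cap Z|\le|M_s\cap Z|+(t-s)=|M_t\cap Z|$.
\end{proof}

\begin{lemma}\label{lem:marked}
If, at step $t+1$, an item $z$ is active and no item $y\aftereq z$ is pending, then
$z\in M_t$.
\end{lemma}

\begin{proof}
Let $Z=\{y: y\aftereq z\}$. Every item of $Z$ inserted so far is active but not
pending, so it is in $L_t$. Thus $L_t\cap Z$ contains both $z$ and $M_t\cap Z$.
Lemma~\ref{lem:greedy} with $B=L_t$ now forces $M_t\cap Z=L_t\cap Z$.
\end{proof}

It follows that step $t+1$ can be executed if some item is pending. At least $t+1$
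items have then been inserted, so $h_{t+1}$ exists. If all pending items preceded
$h_{t+1}$, it would be active, and hence already marked by Lemma~\ref{lem:marked}.
So some pending item weighs at least as much as $h_{t+1}$, and $i_{t+1}$ exists.

\subsection{Analysis of a Stage}

Let $T+1$ be the first idle step, and call steps $1,\dots,T$ the \emph{first stage}.
Write $M=M_T$ and $L=L_T$. Let $J$ be the set of items inserted by step $T$, and let
$D$ be the set of items of $J$ that the adversary collects, at any time. No item of
$J$ is pending after step $T$.

Let $K$ be the set of items active at step $T+1$. None of them is pending, so
$K\subseteq L$, and $K\subseteq M$ by Lemma~\ref{lem:marked}. All other items of $J$
have been deleted by then, so they precede the items of $K$. Therefore:

\smallskip\noindent
$(\ast)$ $K$ consists of $|K|$ heaviest items of $M$, and also of $|K|$ heaviest
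items of $L$.

\begin{lemma}\label{lem:stage}
$w(D)\le\phi\,w(L)$.
\end{lemma}

\begin{proof}
Fix $x>0$. We claim that
\begin{align}
  \sharp_x(D) &\;\le\; \sharp_x(M)+|K| , \label{eq:first}\\
  \sharp_x(D) &\;\le\; \sharp_x(M)+\sharp_{\phi x}(M) . \label{eq:second}
\end{align}
The adversary collects all of $D-K$ by step $T$, so (\ref{eq:first}) follows from
Lemma~\ref{lem:greedy}.

For (\ref{eq:second}), assign each item of $D$ to the first step at which either
player collects it. The item is pending at that step, so the step is at most $T$.
Suppose that a step $t$ receives two items. Then they are $i_t$ and the item $j$
collected by the adversary at step $t$, and he collects $i_t$ later. By the EEF
property, $j\before i_t$. The algorithm thus passed over the pending item $j$, which
means that $w_{h_t}>\phi w_j$. Discard $j$ at every such step. At most
$\sharp_{\phi x}(M)$ discarded items have weight $x$ or more, and the rest of $D$ fits
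in $T$ steps. Lemma~\ref{lem:greedy} gives~(\ref{eq:second}).

By $(\ast)$ we have $\min\{|K|,\sharp_{\phi x}(M)\}=\sharp_{\phi x}(K)$, so the two
bounds combine into
\[
  \sharp_x(D)\;\le\;\sharp_x(M-K)+\sharp_x(K)+\sharp_{\phi x}(K) .
\]
Since $w_{i_t}\ge w_{h_t}/\phi$ for all $t\le T$, we have
$\sharp_x(M)\le\sharp_{x/\phi}(L)$. Using $(\ast)$ again,
\[
  \sharp_x(M-K)=\max\{\sharp_x(M)-|K|,\,0\}
  \;\le\;\max\{\sharp_{x/\phi}(L)-|K|,\,0\}=\sharp_{x/\phi}(L-K) .
\]
We substitute this into the previous inequality and integrate over $x$.
By~(\ref{eq:integral}) and $1+1/\phi=\phi$,
\[
  w(D)\;\le\;\phi\,w(L-K)+w(K)+w(K)/\phi\;=\;\phi\,w(L) . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the number of items, the empty instance being trivial. The first
stage is well defined, as shown above. Let $I'$ be the instance obtained by omitting
the items of $J$. By induction, the algorithm is well defined and $\phi$-competitive
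on $I'$.

After step $T$, no item of $J$ is pending. Since $K\subseteq M$, the unmarked items of
$J$ are deleted before step $T+1$, so they precede all items of $I'$. They are thus
never preferred to the item marked by the run on $I'$, and from step $T+1$ on the two
runs coincide. The adversary's items outside $D$ form a solution for $I'$, so they
weigh at most $\phi$ times the algorithm's gain after step $T$. Adding the inequality
of Lemma~\ref{lem:stage} completes the proof.
\end{proof}

\section{Final Comments}

The value of $\phi$ matters only in the last equality of Lemma~\ref{lem:stage}. With
any parameter $\rho\ge1$ in its place, the same argument bounds the ratio of the
algorithm by $\max\{\rho,\,1+1/\rho\}$, and $\phi$ balances the two terms. No
deterministic algorithm does better, even on two items of weights $1$ and
$\phi$~\cite{Whac}. It would be interesting to know whether a similar count helps to
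narrow the gap for general dynamic queues. The immediate obstacle is that the
surviving items need not be the heaviest ones there, so $(\ast)$ fails.

\appendix

\section{Lower Bound When Only Active Items Are Sorted}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It shows that
monotonicity has to include the deleted items. The strategy is the six-item
construction of \cite[Section~4.1]{Whac}, with rounded weights. We only observe that
it keeps the queue sorted.

\begin{fact}
If the only restriction is that the active items are always sorted by weight, then
every deterministic online algorithm has competitive ratio greater than $1.632>\phi$.
\end{fact}

\begin{proof}
We name items by their weights. The table shows the queue at each step, with the items
already collected by the algorithm in brackets.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|c|c}
\text{step} & \text{queue} & \text{ratio in case (i)} & \text{ratio in case (ii)}\\ \hline
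1 & 612,\ 633,\ 1000
  & \frac{1000}{612} & \frac{633+1000}{1000}\\
2 & 367,\ 421,\ [633],\ 1000
  & \frac{633+1000}{633+367} & \frac{612+421+633+1000}{633+1000}\\
3 & 321,\ [421],\ [633],\ 1000
  & \frac{612+633+1000}{633+421+321} & \frac{612+367+321+421+633+1000}{633+421+1000}
\end{array}
\]
The adversary responds to the algorithm's move as follows.
\begin{itemize}
\item[(i)] If it collects the first item of the queue, or nothing, he deletes all items.
\item[(ii)] If it collects $1000$, he deletes the remaining pending items, which form a
prefix, and then collects what is left.
\item[(iii)] Otherwise it collects $633$ at step $1$ or $421$ at step $2$. He deletes the
first item and inserts the new items of the next row.
\end{itemize}
The game ends in case (i) or (ii). Each numerator lists the adversary's items in the
order in which he collects them, and all six ratios exceed $1.632$.
\end{proof}

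\end{document}
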